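\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\newcommand\qfor{\quad\text{for }}
\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\Rhat{\widehat{\R^d}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Julia sets in punctured space]{The Julia set of a quasiregular map of punctured space, via Harnack's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nicks and Sixsmith proved that the Julia set of a quasiregular self-map of punctured space, with an essential singularity at each puncture, has the main properties of a classical Julia set, and that each of its components accumulates at a puncture. We give a short proof of this theorem in full.

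The proof rests on one estimate of Schottky type, which follows from Harnack's inequality and is explicit enough in the dilatation to be applied to the iterates. It makes no use of sets of positive capacity, the modulus of curve families, normal families, Rickman's Picard theorem or the fast escaping set.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
The iteration of analytic self-maps of the punctured plane goes back to R{\aa}dstr{\"o}m \cite{Radstrom}. The topology of their Fatou and Julia sets was studied by Baker \cite{Baker} and by Baker and Dom{\'{\i}}nguez \cite{BD}. Nicks and Sixsmith \cite{NS} carried this theory over to quasiregular maps in every dimension. The main obstacle is that the iterates of a quasiregular map need not have bounded dilatation, so Montel's theorem does not apply to them. The purpose of this paper is to give a simpler proof of the principal theorem of \cite{NS}.

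Throughout, $d\geq 2$, and $S$ is a finite subset of $\Rhat:=\R^d\cup\{\infty\}$ that contains $\infty$ and at least one other point. We write $G:=\Rhat\setminus S$. A quasiregular map $f:G\to G$ is \emph{of $S$-transcendental type} if there is no point of $S$ at which it has a limit in $\Rhat$. A subset of $G$ is \emph{$S$-bounded} if it lies in a compact subset of $G$, and is \emph{$S$-unbounded} if it does not.

\subsection{The Julia set}
For $U\subset G$ and $x\in\Rhat$, put
$$
O^+(U):=\bigcup_{k\geq1}f^k(U)\quad\text{and}\quad O^-(x):=\bigcup_{k\geq0}f^{-k}(x).
$$
Call a subset of $\Rhat$ \emph{cofinite} if its complement is finite. As in \cite{NS}, a point $x\in G$ belongs to the \emph{Julia set} $J(f)$ when $O^+(U)$ is cofinite for each neighbourhood $U\subset G$ of $x$. The \emph{exceptional set} $E(f)$ consists of the points $x\in\Rhat$ for which $O^-(x)$ is finite.

The following is \cite[Theorem 1.2]{NS}. Topological terms in the statement are relative to $G$.

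\begin{theorem}\label{theo:J}
Let $f:G\to G$ be quasiregular and of $S$-transcendental type. Then:
\begin{enumerate}[label=(\alph*)]
\item $J(f)$ is a non-empty perfect set;\label{jperfect}
\item $\overline{O^-(x)}=J(f)$ whenever $x\in J(f)\setminus E(f)$;\label{jback}
\item $J(f^p)=J(f)$ for every $p\in\N$;\label{jiter}
\item if $J(f)$ is disconnected, then it has infinitely many components;\label{jconn}
\item no component of $J(f)$ is $S$-bounded.\label{junb}
\end{enumerate}
\end{theorem}

The proof in \cite{NS} has two stages. Parts \ref{jperfect}--\ref{jconn} are obtained by showing that non-exceptional backward orbits have closures of positive capacity. This relies on arguments from \cite{Berg,BN}, on the existence of asymptotic values, and on the Picard and Montel theorems of Rickman \cite{RickmanPicard} and Miniowitz \cite{Min}. For part \ref{junb}, uncountably many fast escaping sets are constructed, and each is shown to have $S$-unbounded components and to have $J(f)$ as its boundary. That stage uses a growth theorem from \cite{RV} and a modulus argument from \cite{BFN}.

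\subsection{A separation property}
We replace both stages by the next result, from which Theorem~\ref{theo:J} follows by point-set arguments. For $r>0$, let
$$
A(r):=\{x\in\R^d : r/2<|x|<2r\}.
$$

\begin{proposition}\label{prop:key}
Suppose that $f:G\to G$ is quasiregular and of $S$-transcendental type, that $0\in S$, and that $r$ is sufficiently large. Then $J(f)$ meets the boundary of every $S$-bounded open set that contains $A(r)$.
\end{proposition}

The idea is as follows. If $V$ is such a set, then on $\partial V$ the function $|f^{n+1}|$ takes every value between $1$ and a tower of exponentials of height $n$. If $\partial V$ misses $J(f)$, then near each point of $\partial V$ the iterates omit an infinite set. The number of omitted values needed in Schottky's theorem grows with the dilatation, but an infinite set supplies enough of them for every iterate. The resulting bound is a tower of fixed height, and this is a contradiction.

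\begin{remarks}\mbox{}
\begin{enumerate}
\item For fixed dilatation, theorems of Schottky type are well known; see \cite[Chapter IV]{Rickman} and \cite[Section 2]{BFLM}. We need explicit constants, so we prove a version in Section~\ref{section:schottky}. The proof is a variant of the approach to Rickman's theorem due to Eremenko and Lewis \cite{EL} and Lewis \cite{Lewis}. Its repeated halving of scales is in the spirit of Rickman's ``hunting lemma'' \cite[Lemma 2.1]{BP}.
\item The idea of comparing the dilatation of $f^n$ with much faster growth is taken from \cite{BFN,NS}, where the omitted set must have positive capacity. The new point here is to make the comparison using only finitely many omitted values for each iterate.
\item The results of \cite{NS} on the fast escaping set are neither used nor reproved. The theorem on quasi-Fatou components \cite[Theorem 1.3]{NS} is deduced there from part \ref{junb} alone, so it too becomes independent of them.
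\end{enumerate}
\end{remarks}

\subsection{Structure of this paper}
Section~\ref{section:defs} lists the standard facts that we assume, and derives Harnack's inequality and two topological lemmas from them. The Schottky estimate is proved in Section~\ref{section:schottky}. It is applied to $f$ in Section~\ref{section:cover}, and to the iterates of $f$ in Section~\ref{section:key}, where we prove Proposition~\ref{prop:key}. Theorem~\ref{theo:J} is deduced in Section~\ref{section:julia}.

\section{Definitions and background results}\label{section:defs}
\subsection{Quasiregular maps}
Let $K\geq1$. A continuous map $g\in W^{1,d}_{\mathrm{loc}}$, from a domain in $\R^d$ into $\R^d$, is \emph{$K$-quasiregular} if
\begin{equation}\label{eq:qr}
K^{-1}|Dg|^d\leq J_g\leq K\,\ell(Dg)^d\quad\text{a.e.}
\end{equation}
Here $J_g$ is the Jacobian determinant, and $|Dg|$ and $\ell(Dg)$ are the largest and smallest singular values of $Dg$. We use three basic facts from \cite[Chapters I--III]{Rickman}.
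\begin{enumerate}[label=(Q\arabic*)]
\item A non-constant quasiregular map is open.\label{Qopen}
\item The composition of a $K_1$-quasiregular map and a $K_2$-quasiregular map is $K_1K_2$-quasiregular. Sense-preserving M\"obius maps are $1$-quasiregular.\label{Qcomp}
\item A quasiregular map that is bounded in a punctured neighbourhood of a point has a limit at that point.\label{Qrem}
\end{enumerate}
We write $B(x,s)$ and $\overline B(x,s)$ for the open and closed Euclidean balls.

\subsection{Harnack's inequality}
The inequality below is classical \cite{Gra,GLM}. We include the usual proof so that the dependence on $K$ can be checked. It needs two facts about continuous maps and functions of class $W^{1,d}_{\mathrm{loc}}$.

First, if $g$ is such a map and $Y$ is a divergence-free $C^1$ vector field on an open set containing its range, then $(\adj Dg)(Y\circ g)$ is divergence-free in the weak sense, where $\adj$ denotes the adjugate matrix \cite[Section 3]{BP}. Second, if $v$ is such a function on a ball centred at $x$, then Morrey's inequality on spheres gives
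\begin{equation}\label{eq:morrey}
\Big(\osc_{\partial B(x,t)}v\Big)^d\leq C(d)\,t\int_{\partial B(x,t)}|\nabla v|^d,
\end{equation}
for almost every $t$ less than the radius. This is Gehring's oscillation lemma \cite{Gehring}.

\begin{lemma}\label{lemm:harnack}
There is a constant $c=c(d)\geq1$ with the following property. Suppose that $K\geq1$, that $L=L(K):=\exp(cK^2)$, and that $g:B(x,Ls)\to\R^d\setminus\{a\}$ is $K$-quasiregular. If $h:=\log|g-a|$ omits the value $b\in\R$, then
$$
|h(y)-b|<\tfrac32\,|h(x)-b|,\qfor y\in\overline B(x,s).
$$
\end{lemma}
\begin{proof}
We may assume that $g$ is not constant. Put $u:=|h-b|$ and $v:=\log u$, and let $\Phi:=\pm(\adj Dg)(g-a)/|g-a|^d$, where the sign is that of $h-b$. Since $y\mapsto(y-a)/|y-a|^d$ is divergence-free, so is $\Phi$. By \eqref{eq:qr}, almost everywhere,
$$
\Phi\cdot\nabla u=\frac{J_g}{|g-a|^d}\geq\frac{|\nabla u|^d}{K}
\quad\text{and}\quad
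|\Phi|\leq\frac{K\,\ell(Dg)^{d-1}}{|g-a|^{d-1}}\leq K|\nabla u|^{d-1}.
$$

Let $\eta$ be the continuous function that is $1$ on $B(x,L^{1/3}s)$, is $0$ outside $B(x,L^{2/3}s)$, and is affine in $\log|y-x|$ in between. Testing $\Phi$ against $\eta^du^{1-d}$ gives
$$
\frac{d-1}{K}\int\eta^d|\nabla v|^d\leq dK\int(\eta|\nabla v|)^{d-1}|\nabla\eta|.
$$
Hence, by H\"older's inequality,
$$
\int_{B(x,L^{1/3}s)}|\nabla v|^d\leq(2K^2)^d\int|\nabla\eta|^d= C_1(d)K^{2d}(\log L)^{1-d}.
$$

By \ref{Qopen}, $v$ has no local extrema. So, for $t>s$, its oscillation on $\overline B(x,s)$ is at most its oscillation on $\partial B(x,t)$. Dividing \eqref{eq:morrey} by $t$ and integrating over $s<t<L^{1/3}s$, we obtain
$$
\osc_{\overline B(x,s)}v\leq\frac{C_2(d)K^2}{\log L}=\frac{C_2(d)}{c}.
$$
This is less than $\log\frac32$ when $c$ is large.
\end{proof}

The following form of the inequality is convenient.

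\begin{corollary}\label{corr:extra}
Suppose that $g:B(x,Ls)\to\R^d\setminus\{a\}$ is $K$-quasiregular, where $L=L(K)$, and that $|y-x|\leq s$. Then there exists $z\in B(x,Ls)$ such that
$$
|g(z)-a|=\frac{|g(x)-a|^3}{|g(y)-a|^2}.
$$
\end{corollary}
\begin{proof}
Put $b:=3h(x)-2h(y)$. Then $|h(y)-b|=\frac32|h(x)-b|$, so $h$ cannot omit $b$.
\end{proof}

\subsection{Topological prerequisites}
We use two standard facts \cite[\S47 and \S57]{Kur}. First, if a component of a compact metric space is disjoint from a closed set, then it lies in an open and closed subset that is also disjoint from that set. Second, $\R^d$ is \emph{unicoherent}: two closed connected sets whose union is $\R^d$ have connected intersection.

\begin{lemma}\label{lemm:surround}
Suppose that $X$ is closed in $G$, and that $Z$ is an $S$-bounded component of $X$. Then $Z$ lies in an $S$-bounded open set $V$ whose boundary misses $X$.
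\end{lemma}
\begin{proof}
Take a compact set $Q\subset G$ with $Z$ in its interior. Then $Z$ is a component of $X\cap Q$, so it lies in a relatively open and closed subset $H$ of $X\cap Q$ that misses $\partial Q$. The set $H$ is compact and $X\setminus H$ is closed in $G$. We can therefore take $V$ to be the $\varepsilon$-neighbourhood of $H$, for a small $\varepsilon>0$.
\end{proof}

\begin{lemma}\label{lemm:outer}
Suppose that $W\subset\R^d$ is a bounded domain containing $\partial B(0,r)$. Then there are a bounded open set $D\supset\overline B(0,r)$ and a connected set $\Gamma$ such that $\partial D\subset\Gamma\subset\partial W$.
\end{lemma}
\begin{proof}
Let $\Omega$ be the unbounded component of $\R^d\setminus\overline W$. Put $D:=\R^d\setminus\overline\Omega$ and $\Gamma:=\partial\Omega$. The inclusions are clear. The set $\R^d\setminus\Omega$ is connected, since it is the union of $\overline W$ and the other components of $\R^d\setminus\overline W$, each of which has its boundary in $\overline W$. By unicoherence, $\Gamma=\overline\Omega\cap(\R^d\setminus\Omega)$ is connected.
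\end{proof}

\section{An estimate of Schottky type}\label{section:schottky}
Say that a finite set is \emph{$R$-spaced} if it lies in $\overline B(0,R)$ and any two of its points are at least $1/R$ apart. This property persists when $R$ is increased. With $L=L(K)$ as in Lemma~\ref{lemm:harnack}, put
$$
q(K):=\lceil(5L^2)^d\rceil.
$$

\begin{lemma}\label{lemm:schottky}
Suppose that $R\geq3$, and that $g:B(x_0,3Ls_0)\to\R^d$ is $K$-quasiregular and omits an $R$-spaced set of $q=q(K)$ points. If $|g(x_0)|\leq2R$, then $|g|<R^8$ on $\overline B(x_0,s_0)$.
\end{lemma}
\begin{proof}
Let $a_1,\ldots,a_q$ be the omitted points. Call $(x,y)$ an \emph{$s$-jump} if
$$
|x-y|\leq s,\quad |g(x)|\leq2R\quad\text{and}\quad|g(y)|\geq R^8.
$$
We claim that if $(x,y)$ is an $s$-jump, and $g$ is defined on $B(x,2Ls)$, then there is an $(s/2)$-jump $(x',y')$ with $|x'-x|<Ls$.

For each $j$ we have $|g(x)-a_j|\leq R^2$ and $|g(y)-a_j|\geq R^7$. So Corollary~\ref{corr:extra} gives a point $z_j\in B(x,Ls)$ with
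$$
|g(z_j)-a_j|\leq R^{6-14}=R^{-8}.
$$
Since $q>(4L^2+1)^d$, a comparison of volumes shows that the balls $B(z_j,s/(4L))$ are not pairwise disjoint. Choose $i\neq j$ with $|z_i-z_j|\leq s/(2L)$, and put $x':=z_j$. Then
$$
|g(x')|\leq2R\quad\text{and}\quad|g(x')-a_i|\geq R^{-1}-R^{-8}\geq R^{-2}.
$$
Now apply Corollary~\ref{corr:extra} in the ball $B(x',s/2)$, with the point $z_i$ and the omitted value $a_i$. This gives $y'\in B(x',s/2)$ with $|g(y')-a_i|\geq R^{-6+16}=R^{10}$. Hence $|g(y')|\geq R^8$, and the claim is proved.

If the lemma fails, then there is an $s_0$-jump $(x_0,y_0)$. By induction, for each $k$ there is a $2^{-k}s_0$-jump $(x_k,y_k)$ such that $B(x_k,2^{1-k}Ls_0)\subset B(x_0,2Ls_0)$. This contradicts the uniform continuity of $g$ on $\overline B(x_0,2Ls_0)$.
\end{proof}

We apply this through the next lemma. Note that $F$ need not be connected, and that the omitted set may vary from point to point.

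\begin{lemma}\label{lemm:range}
Suppose that $R\geq3$, $\lambda\geq1$, $\delta>0$ and $F\subset\overline B(0,\lambda\delta)$. Suppose also that, for each $x\in F$, the restriction of $g$ to $B(x,\delta)$ is $K$-quasiregular and omits an $R$-spaced set of $q(K)$ points. If $|g|$ takes every value in $[1,T]$ on $F$, where $T\geq1$, then
$$
\log T<8^N\log R,\quad\text{where } N:=(7\lambda L(K))^d.
$$
\end{lemma}
\begin{proof}
Otherwise, for each integer $k$ with $0\leq k\leq N$, there exists $x_k\in F$ such that $|g(x_k)|=R^{8^k}$. Apply Lemma~\ref{lemm:schottky} at $x_k$, with $R^{8^k}$ in place of $R$. It shows that $|x_l-x_k|>\delta/(3L)$ whenever $l>k$. By a comparison of volumes, $\overline B(0,\lambda\delta)$ contains at most $(6\lambda L+1)^d\leq N$ points that are this far apart. But we have found more than $N$.
\end{proof}

\section{Growth and covering near infinity}\label{section:cover}
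In this section and the next, $f:G\to G$ is $K$-quasiregular and of $S$-transcendental type, and $0\in S$. In particular, $f$ omits $0$. Let $M(r)$ and $m(r)$ be the maximum and minimum of $|f|$ on $\partial B(0,r)$.

Part \ref{order} of the first lemma says that $f$ has positive lower order; compare \cite{RV}.

\begin{lemma}\label{lemm:growth}
There exists $\beta\in(0,1)$ such that the following hold for all sufficiently large $r$.
\begin{enumerate}[label=(\alph*)]
\item If $D$ is a bounded open set containing $\overline B(0,r)$, then\label{maxmin}
$$
\min_{\partial D}|f|<1\quad\text{and}\quad\max_{\partial D}|f|\geq\max\{M(r),e\}.
$$
\item We have $\log M(r)\geq r^{3\beta}$.\label{order}
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $\rho$ such that $S\setminus\{\infty\}\subset B(0,\rho)$. By \ref{Qcomp} and \ref{Qrem}, neither $|f|$ nor $1/|f|$ is bounded near $\infty$. So there exist $\rho_1,\rho_2>\rho$ with
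$$
M(\rho_1)>\max\{M(\rho),e\}\quad\text{and}\quad m(\rho_2)<\min\{m(\rho),1\}.
$$
Let $r\geq\max\{\rho_1,\rho_2\}$. Then $D\setminus\overline B(0,\rho)$ contains the spheres of radii $\rho_1$, $\rho_2$ and $r$ about the origin. By \ref{Qopen}, the extreme values of $|f|$ on the closure of this set are attained on its boundary. They are not attained on $\partial B(0,\rho)$, so they are attained on $\partial D$. This proves \ref{maxmin}.

Taking $D$ to be a ball, we see that, for large $r$, the function $M$ is non-decreasing and $m(r)<1<e\leq M(r)$. By \ref{Qopen} again, $u:=\log M(2r)-\log|f|$ is then positive on $A(r)$. Apply Lemma~\ref{lemm:harnack}, with $s=r/(2L)$, along chains of points of $\partial B(0,r)$. This gives $\theta>1$, independent of $r$, such that $\max u\leq\theta\min u$ on that sphere. Hence
$$
\log M(2r)\leq\log M(2r)-\log m(r)\leq\theta\,\big(\log M(2r)-\log M(r)\big).
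$$
Thus $\log M(2r)\geq\frac{\theta}{\theta-1}\log M(r)$ for large $r$. Part \ref{order} follows for any $\beta\in(0,1)$ with $2^{3\beta}<\theta/(\theta-1)$.
\end{proof}

We twice use the following observation, valid for $t\geq1$ and $q\in\N$.
\begin{equation}\label{eq:spaced}
\text{If } a_j\in A(5^jt) \text{ for } 1\leq j\leq q, \text{ then } \{a_1,\ldots,a_q\} \text{ is } (2\cdot5^qt)\text{-spaced}.
\end{equation}
Covering results similar to the next lemma are obtained by normal family arguments in \cite[Proposition 5.1]{BDF} and \cite[Proposition 3.3]{NS}.

\begin{lemma}\label{lemm:cover}
The map $f$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item For each sufficiently large $r$, there exists $r'\geq\exp(r^\beta)$ with $f(A(r))\supset A(r')$.\label{rings}
\item If $X\subset\R^d$ has at least $q(K)$ points and $f^{-1}(X)\subset X$, then $X$ meets $A(r)$ for all sufficiently large $r$.\label{meets}
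\end{enumerate}
\end{lemma}
\begin{proof}
Put $q:=q(K)$ and $R:=\exp(r^{2\beta})$. We claim that, for large $r$, the set $f(A(r))$ meets every $R$-spaced set of $q$ points. Indeed, $|f|$ takes every value in $[1,M(r)]$ on $F:=\partial B(0,r)$. So if the claim fails for $r$, then Lemma~\ref{lemm:range}, with $\delta=r/2$ and $\lambda=2$, gives
$$
r^{3\beta}\leq\log M(r)<8^Nr^{2\beta}.
$$
This is false for large $r$, because $N$ does not depend on $r$.

Let $t:=\exp(r^\beta)$, so that $2\cdot5^qt\leq R$ for large $r$. By \eqref{eq:spaced} and the claim, $f(A(r))$ cannot omit a point from each of $A(5t),\ldots,A(5^qt)$. This proves \ref{rings}. For \ref{meets}, fix $q$ points of $X$. They form an $R$-spaced set when $r$ is large, and then one of them has a preimage in $A(r)$.
\end{proof}

\begin{corollary}\label{corr:E}
The set $E(f)$ is finite, and $f^p$ is of $S$-transcendental type for each $p\in\N$.
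\end{corollary}
\begin{proof}
If $E(f)\cap\R^d$ contained $q(K)$ points, then the union of their backward orbits would be a finite set contradicting Lemma~\ref{lemm:cover}\ref{meets}.

For large $r$, Lemma~\ref{lemm:cover}\ref{rings} shows that $f^{p-1}(A(r))\supset A(r')$ for some $r'\geq r$. So $|f^p|$ takes both a value less than $1$ and a value at least $e$ on $A(r)$. Hence $f^p$ has no limit at $\infty$. For any other point of $S$, we first conjugate by a M\"obius map that sends this point to $\infty$ and a second point of $S$ to $0$.
\end{proof}

\section{Proof of Proposition~\ref{prop:key}}\label{section:key}
Let $r_0$ be so large that $r_0^{\beta/2}\geq2/\beta$, and that Lemma~\ref{lemm:growth} and Lemma~\ref{lemm:cover}\ref{rings} apply to all $r\geq r_0$. Suppose, for a contradiction, that $V\supset A(r_0)$ is open and $S$-bounded, and that $\partial V\cap J(f)=\emptyset$. Passing to the component that contains $A(r_0)$, we may assume that $V$ is connected. We write $\exp^n$ for the $n$th iterate of the exponential function.

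We first show that the iterates have a very large range on $\partial V$. By Lemma~\ref{lemm:cover}\ref{rings}, there are radii $r_n$ such that
$$
f^n(V)\supset A(r_n)\quad\text{and}\quad r_{n+1}\geq\exp(r_n^\beta),\qfor n\geq0.
$$
The induction can be continued because the numbers $t_n:=r_n^{\beta/2}$ satisfy $t_{n+1}\geq\exp(\beta t_n^2/2)\geq\exp(t_n)$, and so increase. In particular, by Lemma~\ref{lemm:growth}\ref{order},
\begin{equation}\label{eq:lower}
\log M(r_n)\geq t_n\geq\exp^n(1).
\end{equation}

Since $f^n$ is open and $\overline V$ is a compact subset of $G$, the set $f^n(V)$ is a bounded domain whose boundary lies in $f^n(\partial V)$. So Lemma~\ref{lemm:outer} gives a bounded open set $D\supset\overline B(0,r_n)$ and a connected set $\Gamma$ with $\partial D\subset\Gamma\subset f^n(\partial V)$. By Lemma~\ref{lemm:growth}\ref{maxmin}, $|f|$ takes every value in $[1,M(r_n)]$ on $\Gamma$. Therefore
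\begin{equation}\label{eq:allvalues}
|f^{n+1}| \text{ takes every value in } [1,M(r_n)] \text{ on } \partial V.
\end{equation}

We now bound this range from above. The compact set $\partial V$ misses $J(f)$, so it is covered by finitely many open sets $U_i\subset G$ for which $X_i:=\R^d\setminus O^+(U_i)$ is infinite. Choose $\delta>0$ such that each ball $B(x,\delta)$ with $x\in\partial V$ lies in some $U_i$, and then $\lambda\geq1$ such that $\partial V\subset\overline B(0,\lambda\delta)$. Clearly $f^{-1}(X_i)\subset X_i$. By Lemma~\ref{lemm:cover}\ref{meets}, there exists $t\geq1$ such that every $X_i$ meets $A(r)$ for all $r\geq t$. None of $\delta$, $\lambda$ and $t$ depends on $n$.

The map $f^{n+1}$ is $K^{n+1}$-quasiregular. Put
$$
q_n:=q(K^{n+1}),\quad R_n:=2\cdot5^{q_n}t\quad\text{and}\quad N_n:=\big(7\lambda L(K^{n+1})\big)^d.
$$
By \eqref{eq:spaced}, each $X_i$ contains an $R_n$-spaced set of $q_n$ points, and $f^{n+1}$ omits this set on $U_i$. It follows from \eqref{eq:allvalues} and Lemma~\ref{lemm:range} that
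$$
\log M(r_n)<8^{N_n}\log R_n.
$$
Since $L(K^{n+1})=\exp(cK^{2n+2})$, both $N_n$ and $\log R_n$ are at most $\exp^2(Cn)$ for $n\geq1$, where $C$ does not depend on $n$. Hence there is a constant $C'$ such that
$$
\log M(r_n)\leq\exp^3(C'n),\qfor n\geq1.
$$
For large $n$ this contradicts \eqref{eq:lower}. \qed

\section{Proof of Theorem~\ref{theo:J}}\label{section:julia}
After conjugating by a translation, we may assume that $0\in S$. The deductions in this section are of a familiar kind, and those of \ref{jback} and \ref{jconn} are essentially as in \cite{NS}. We start with three consequences of the definition.

\begin{lemma}\label{lemm:formal}
Suppose that $f:G\to G$ is quasiregular and of $S$-transcendental type.
\begin{enumerate}[label=(\roman*)]
\item If an open set $U\subset G$ meets $J(f)$, then $O^+(U)\supset\Rhat\setminus E(f)$.\label{blowup}
\item If $X$ is infinite and closed in $G$, and $f^{-1}(X)\subset X$, then $J(f)\subset X$.\label{minimal}
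\item For $p\in\N$, the set $J(f^p)$ is closed in $G$, and $f^{-1}(J(f^p))=J(f^p)$.\label{invariant}
\end{enumerate}
\end{lemma}
\begin{proof}
For \ref{blowup}, note that the finite set $\Rhat\setminus O^+(U)$ contains the backward orbit of each of its points. For \ref{minimal}, note that $G\setminus X$ is open and its forward orbit misses $X$.

In \ref{invariant}, closedness is immediate from the definition. A point with no preimage is exceptional, so $f(G)$ is cofinite by Corollary~\ref{corr:E}. Hence $f$ maps cofinite subsets of $G$ to cofinite sets. Writing $O_p(U):=\bigcup_{k\geq1}f^{pk}(U)$, we have
$$
O_p(f(U))=f(O_p(U))\quad\text{and}\quad O_p(U)\supset f^{p-1}(O_p(f(U))).
$$
Thus $O_p(U)$ is cofinite if and only if $O_p(f(U))$ is cofinite. As $U$ runs through the open neighbourhoods of $x$, the sets $f(U)$ form a neighbourhood base at $f(x)$. So $x\in J(f^p)$ if and only if $f(x)\in J(f^p)$.
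\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:J}]
Fix $r$ so large that Proposition~\ref{prop:key} applies and $\overline{A(r)}$ misses the finite set $E(f)$, which contains $S$.

We begin with \ref{junb}. Suppose that $J(f)$ has an $S$-bounded component. By Lemma~\ref{lemm:surround}, there is an $S$-bounded open set $V$ that meets $J(f)$ and whose boundary does not. By Lemma~\ref{lemm:formal}\ref{blowup} and compactness, there exists $k$ such that
$$
V':=f(V)\cup\cdots\cup f^k(V)\supset\overline{A(r)}.
$$
The set $V'$ is open and $S$-bounded. Its boundary lies in $f(\partial V)\cup\cdots\cup f^k(\partial V)$, which misses $J(f)$ by Lemma~\ref{lemm:formal}\ref{invariant}. This contradicts Proposition~\ref{prop:key}.

For \ref{jperfect}, Proposition~\ref{prop:key} applied to $A(r)$ itself shows that $J(f)\neq\emptyset$. By \ref{junb}, no component of $J(f)$ is a single point. So the closed set $J(f)$ is perfect, and each of its components is infinite.

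For \ref{jback}, let $x\in J(f)\setminus E(f)$. Then $\overline{O^-(x)}\subset J(f)$, by Lemma~\ref{lemm:formal}\ref{invariant}. Conversely, if an open set $U$ meets $J(f)$, then $x\in O^+(U)$ by Lemma~\ref{lemm:formal}\ref{blowup}, and so $U$ meets $O^-(x)$.

For \ref{jiter}, the inclusion $J(f^p)\subset J(f)$ is immediate. By Corollary~\ref{corr:E}, part \ref{jperfect} applies to $f^p$, so $J(f^p)$ is infinite. By Lemma~\ref{lemm:formal}\ref{invariant}, we may take $X=J(f^p)$ in Lemma~\ref{lemm:formal}\ref{minimal}, and this gives the reverse inclusion.

For \ref{jconn}, suppose that $J(f)$ has only finitely many components $J_1,\ldots,J_k$. Each $J_i$ is mapped by $f$ into some $J_{\pi(i)}$. Each component is infinite, so it contains a non-exceptional point, and such a point has a preimage in $J(f)$. Hence $\pi$ is surjective, and so is a permutation. Choose $p$ such that $\pi^p$ is the identity. Then $f^{-p}(J_1)\subset J_1$. Part \ref{jiter} and Lemma~\ref{lemm:formal}\ref{minimal}, applied to $f^p$, give $J(f)=J(f^p)\subset J_1$. Thus $J(f)$ is connected.
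\end{proof}

\end{document}
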